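# Tensor products of representations up to homotopy via mapping cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arias Abad, Crainic and Dherin proved that every universal formula for tensoring representations up to homotopy of a Lie groupoid makes their homotopy category monoidal, and that all formulas give equivalent monoidal categories. We give a short proof. A mapping cylinder shows that the homotopy category is a localization of the category with the same objects and only the strict morphisms. Strict morphisms are tensored in the ordinary way, so functoriality and the pentagon and triangle axioms are inherited from graded vector bundles.

## 1. Introduction

Let $G$ be a Lie groupoid and $\mathcal D$ the homotopy category of its representations up to homotopy. A *universal Maurer–Cartan element* $\omega\in\mathcal{MC}_2$ is a formula that makes the tensor product of two representations into a representation $E\otimes_\omega F$ (see §2). The following is the main theorem of Arias Abad, Crainic and Dherin [1, Theorem 6.12, with existence from Theorem 5.6].

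**Theorem.** *The set $\mathcal{MC}_2$ is nonempty. Every $\omega\in\mathcal{MC}_2$ defines a functor $\otimes_\omega:\mathcal D\times\mathcal D\to\mathcal D$ that makes $\mathcal D$ a monoidal category, with the trivial representation as unit. Any two choices of $\omega$ give equivalent monoidal categories.*

**Previous work.** The difficulty in [1] lies with morphisms, which are infinite series of higher homotopies. The authors construct a universal bimodule $\mathcal T$ over a universal algebra $\Omega$. Obstruction theory in powers of $\mathcal T$ produces tensor products of morphisms, and obstruction theory in the square of $\mathcal T\otimes_\Omega\mathcal T$ shows that these respect composition. Each step needs an acyclicity result. The triangle and pentagon axioms are then checked at the universal level, the latter in a five-fold tensor product of bimodules.

We know of no other proof of the theorem. Poliakova [10] identified $\mathcal T$ with the cellular chains on freehedra. Del Hoyo and Trentinaglia [4] suggest simplicial vector bundles as a possible intrinsic approach. In related algebraic settings, morphisms are tensored using module-map diagonals [8] or diagonals of multiplihedra [7]. Liu, Wang and Zhang [9] construct monoidal derived categories from $B_\infty$-algebras by means of $A_\infty$-bimodules.

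**What is new.** We replace all the homotopy theory of formulas for morphisms by one elementary lemma, which does not mention tensor products (Lemma 1). It reduces functoriality and naturality to the case of strict morphisms. The proof of the theorem (§§3–4) uses no universal bimodule, no formula for morphisms and no computation of a coherence diagram. Its only homology computation is that of a cube.

In §5 we show that the resulting functor, associator, unit constraints and equivalences are exactly those of [1]. We also read off explicit formulas for morphisms from a mapping cone. No result of [1] is assumed.

**Credit.** The definitions, the associative formula in Step 2 and the gauge argument in Step 3 follow [1]. That formula is Serre's cubical diagonal [11] (compare Baues [2]), and that argument is the method of acyclic models [5]. Lemma 1 is in the spirit of Brown's factorization lemma [3] and of the classical rectification of coherent diagrams and $A_\infty$-modules [12, 6]. Rectification makes the objects strict, using resolutions of infinite rank. We make only the morphisms strict, and so stay among smooth vector bundles of finite rank.

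## 2. Definitions

### Representations

Let $E,F$ be graded vector bundles over the base of $G$. A *cochain* of *order* $k$ and *internal degree* $l$ is a smooth family of linear maps
$$\alpha(g_1,\dots,g_k):E_{s(g_k)}\to F_{t(g_1)}$$
of degree $l$, indexed by composable strings. For $k=0$ it is a bundle map. Its *degree* is $|\alpha|=k+l$. Tensor products follow the Koszul sign rule for the internal degree.

Let $C(E,F)$ be the graded space whose homogeneous elements are the series $\alpha_0+\alpha_1+\cdots$ of cochains of one degree, with $\alpha_k$ of order $k$. For $\alpha$ of order $k$ put
$$(\alpha\circ\beta)(g_1,\dots)=\alpha(g_1,\dots,g_k)\,\beta(g_{k+1},\dots),\qquad (d_n\alpha)(g_1,\dots,g_{k+1})=\alpha(\dots,g_ng_{n+1},\dots),$$
$$\alpha\beta=(-1)^{k|\beta|}\alpha\circ\beta,\qquad \delta\alpha=\sum_{n=1}^k(-1)^{|\alpha|+n}d_n\alpha. \tag{1}$$
The product $\alpha\beta$ is associative, and $\delta$ is a graded derivation of square zero.

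A *representation* (up to homotopy) is a graded bundle $E$ with an element $R=R^E\in C(E,E)$ of degree $1$ such that $\delta R+RR=0$. Equivalently, $(E,R_0)$ is a complex and
$$\partial R_k=\sum_{n=1}^{k-1}(-1)^{n-1}\big(R_n\circ R_{k-n}-d_nR_{k-1}\big)\qquad(k\ge1), \tag{2}$$
where $\partial$ is the differential that $R_0$ induces on Hom bundles. The trivial representation $\mathbf 1$ is the trivial line bundle with $R_1=1$ and all other $R_k=0$.

For representations $E,F$, the space $C(E,F)$ is a complex with differential
$$D\alpha=\delta\alpha+R^F\alpha-(-1)^{|\alpha|}\alpha R^E.$$
This operator obeys the Leibniz rule, and it equals $\partial$ plus terms that raise the order. A *morphism* is a cocycle of degree $0$. Two morphisms are *homotopic* if they are cohomologous. The arrows of $\mathcal D$ are the homotopy classes $[\phi]$.

A morphism is *strict* if it has order $0$, that is, if it is a bundle map commuting with every $R_k$. Let $\mathcal S$ be the category of all representations up to homotopy and strict morphisms.

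### Formulas

Let $I$ be the cellular complex of an interval. It has basis $a,c$ in degree $0$ and $b$ in degree $-1$, with $\partial b=c-a$. The words of length $k-1$ in $a,b,c$ form a basis of $I^{\otimes(k-1)}$.

On any representation, such a word $w$ defines a cochain $R_w$ of order $k$. Write its letters in the gaps between $g_1,\dots,g_k$, and read $a$ as multiplication, $b$ as a comma and $c$ as composition. For example,
$$R_{b^{k-1}}=R_k,\qquad R_{bac}(g_1,g_2,g_3,g_4)=R_2(g_1,g_2g_3)\,R_1(g_4).$$
We have
$$R_v\circ R_w=R_{vcw},\qquad d_nR_{vw}=R_{vaw}\ \ (v\text{ of length }n-1),\qquad \partial R_w=R_{\partial w}. \tag{3}$$
The first two rules hold by definition. The third is (2) when $w=b^{k-1}$, and it then follows for all words from the first two.

Accordingly, define $v\circ w=vcw$ and $d_n(vw)=vaw$ on words. Extend these operations factor by factor to
$$\Omega_m^k=\big(I^{\otimes(k-1)}\big)^{\otimes m}\qquad(k\ge1),$$
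and adjoin a unit in order zero: $\Omega_m^0=\mathbb R\cdot1$. An element of $\Omega_m^k$ of internal degree $l$ has order $k$ and degree $k+l$. Just as for cochains, (1) makes the degreewise product $U_m=\prod_k\Omega_m^k$ a differential graded algebra, with differential $\partial+\delta$.

For a tuple $E=(E_1,\dots,E_m)$ of representations, the *value* $\xi(E)$ of $\xi\in U_m$ is defined by
$$w_1\otimes\dots\otimes w_m\longmapsto R^{E_1}_{w_1}\otimes\dots\otimes R^{E_m}_{w_m},$$
with all factors evaluated on the same string. By (3), taking values preserves $\circ$, $d_n$ and $\partial$.

The set $\mathcal{MC}_m$ consists of the series $\omega=\omega_1+\omega_2+\cdots\in U_m$ of degree $1$ such that $\omega_1$ is the tensor product of $m$ empty words and
$$(\partial+\delta)\omega+\omega\omega=0.$$
For example, $\sum_{k\ge1} b^{k-1}\in\mathcal{MC}_1$. Adding $\omega(E)$ to the usual differential of $E_1\otimes\dots\otimes E_m$ gives a representation $\otimes_\omega E$.

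Strict morphisms commute with every $R_w$. Their ordinary tensor products therefore commute with the values of every $\xi\in U_m$. In particular, $\otimes_\omega$ is a functor $\mathcal S^m\to\mathcal S$.

## 3. The cylinder lemma

A *weak equivalence* is a strict morphism that is a homotopy equivalence of the underlying complexes of vector bundles, or a tuple of such morphisms.

**Lemma 1.** *Let $T:\mathcal S^m\to\mathcal C$ be a functor that inverts weak equivalences. There is a unique functor $\bar T:\mathcal D^m\to\mathcal C$ that agrees with $T$ on objects and on strict morphisms. A natural transformation $T\to T'$ between two such functors is also a natural transformation $\bar T\to\bar T'$.*

*Proof.* We write the proof for $m=1$. For general $m$, read each object and morphism as a tuple.

Let $\phi:E\to F$ be a morphism. Put $Z_\phi=E\oplus F\oplus E[1]$, with inclusions $i,j,\sigma$, where $\sigma:E\to Z_\phi$ has degree $-1$. A cochain out of $Z_\phi$ is specified freely by its products with $i,j,\sigma$. So there is a unique $R\in C(Z_\phi,Z_\phi)$ of degree $1$ for which the formula for $D$ gives
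$$Di=0,\qquad Dj=0,\qquad D\sigma=i-j\phi.$$
For $\alpha=i,j,\sigma$ we have $(\delta R+RR)\alpha=D^2\alpha=0$. Hence $Z_\phi$ is a representation, and $i,j$ are strict morphisms. The underlying complex is the mapping cylinder of $\phi_0$, so $j$ is a weak equivalence. Define
$$\bar T(\phi)=T(j)^{-1}T(i).$$

Given a homotopic morphism $\phi'=\phi+Dh$, define $p:Z_\phi\to F$ by
$$pi=\phi',\qquad pj=1,\qquad p\sigma=h.$$
Then $(Dp)i=0$, $(Dp)j=0$ and $(Dp)\sigma=Dh-p(i-j\phi)=0$, so $p$ is a morphism. We make three observations.

**(a)** *If $\phi$ is strict, then $\bar T(\phi)=T(\phi)$.* Take $h=0$. Then $p$ is strict, so $T(j)^{-1}=T(p)$ and $\bar T(\phi)=T(pi)$.

**(b)** *If $f:E'\to E$ is strict, then $\bar T(\phi f)=\bar T(\phi)T(f)$.* Let $i',j',\sigma'$ be the inclusions into $Z_{\phi f}$. Define $q:Z_{\phi f}\to Z_\phi$ by $qi'=if$, $qj'=j$ and $q\sigma'=\sigma f$. The same check as for $p$ shows that $q$ is a strict morphism. Hence
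$$T(j')^{-1}T(i')=T(j)^{-1}T(q)T(i')=T(j)^{-1}T(i)T(f).$$

**(c)** *Fix $F$ and an object $Y$ of $\mathcal C$. Suppose $X$ assigns an arrow $X(\phi):T(E)\to Y$ to every $E$ and every morphism $\phi:E\to F$, and that $X(\phi f)=X(\phi)T(f)$ for strict $f$. Then*
$$X(\phi')=X(1_F)\,\bar T(\phi)\qquad\text{whenever $\phi'$ is homotopic to $\phi$.} \tag{4}$$
Indeed, $X(\phi')=X(p)T(i)$ and $X(1_F)=X(p)T(j)$.

Now apply (4) three times, using (a) and (b).

- Taking $X=\bar T$ shows that $\bar T$ is constant on homotopy classes.
- Taking $X(\phi)=\bar T(\psi\phi)$ shows that $\bar T(\psi\phi)=\bar T(\psi)\bar T(\phi)$.
- Taking for $X$ any other extension of $T$ shows uniqueness.

Finally, a transformation that is natural for $i$ and $j$ is natural for $T(j)^{-1}T(i)$. ∎

## 4. Proof of the theorem

We use the usual principle of successive approximation.

**Lemma 2.** *Let $V=\prod_{k\ge r}V_k$ be a complex whose differential $D$ is the sum of differentials $\partial$ on the $V_k$ and of terms that raise the order $k$. If every $(V_k,\partial)$ is exact in degree $n$, then so is $V$.*

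*Proof.* The lowest component of a cocycle $z$ of degree $n$ is $\partial$-closed, so it equals $\partial y$ for some $y$ of the same order. Replace $z$ by $z-Dy$, which begins in higher order, and repeat. The sum of the elements $y$ is a primitive of $z$. ∎

**Step 1. Every formula gives a functor.** Let $f:E\to F$ be a weak equivalence and $H$ a representation. In each order, $f_*:C(H,E)\to C(H,F)$ is a homotopy equivalence for $\partial$. By Lemma 2 the cone of $f_*$ is acyclic, so $\mathcal D(H,E)\to\mathcal D(H,F)$ is bijective. By Yoneda's lemma, $f$ is invertible in $\mathcal D$.

A tensor product of chain homotopy equivalences is again one. So for $\omega\in\mathcal{MC}_m$, the composite $\mathcal S^m\xrightarrow{\otimes_\omega}\mathcal S\to\mathcal D$ inverts weak equivalences. By Lemma 1 it extends uniquely to a functor $\otimes_\omega:\mathcal D^m\to\mathcal D$.

**Step 2. One formula gives a monoidal structure.** The interval is a coassociative, counital differential graded coalgebra:
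$$\Delta a=a\otimes a,\qquad \Delta c=c\otimes c,\qquad \Delta b=b\otimes a+c\otimes b,$$
with $\varepsilon(a)=\varepsilon(c)=1$ and $\varepsilon(b)=0$. Hence so are its tensor powers. Since $a$ and $c$ are group-like, the chain maps $\Delta:\Omega_1^k\to\Omega_2^k$ preserve $\circ$ and $d_n$. Therefore
$$\nu=\sum_{k\ge1}\Delta(b^{k-1})\in\mathcal{MC}_2.$$

Every word is obtained from the words $b^{k-1}$ by the operations $\circ$ and $d_n$. So for all $w$,
$$R_w^{E\otimes_\nu F}=(\Delta w)(E,F),\qquad R_w^{\mathbf 1}=\varepsilon(w).$$
By coassociativity and counitality, the ordinary associativity and unit isomorphisms of graded vector bundles are therefore strict morphisms for $\otimes_\nu$. They are natural on $\mathcal S$, hence on $\mathcal D$ by Lemma 1. The pentagon and triangle commute because they commute for graded vector bundles. Thus $(\mathcal D,\otimes_\nu,\mathbf 1)$ is monoidal.

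**Step 3. All formulas give canonically isomorphic functors.** Let $\omega,\theta\in\mathcal{MC}_m$. Give $U_m$ the differential
$$D\xi=(\partial+\delta)\xi+\theta\xi-(-1)^{|\xi|}\xi\omega.$$
Taking values is then a chain map $U_m\to C(\otimes_\omega E,\otimes_\theta E)$. A *gauge* from $\omega$ to $\theta$ is a cocycle $u\in U_m$ of degree $0$ with $u_0=1$.

The complex $(\Omega_m^k,\partial)$ is a tensor power of $I$. Its cohomology thus lies in internal degree $0$, that is, in degree $k$. Lemma 2 now has two consequences.

- The cocycle $D1=\theta-\omega$ has degree $1$ and lies in orders $\ge2$. So it equals $Dv$ for some $v$ in orders $\ge2$, and $1-v$ is a gauge.
- The difference of two gauges has degree $0$ and lies in orders $\ge1$. So it is a coboundary.

Gauges therefore define a unique *canonical* arrow
$$u_{\theta\omega}:\otimes_\omega E\to\otimes_\theta E$$
in $\mathcal D$. Products of gauges are gauges, so $u_{\eta\theta}u_{\theta\omega}=u_{\eta\omega}$. Since $u_{\omega\omega}=1$, these arrows are isomorphisms. They are natural for strict morphisms, hence natural on $\mathcal D^m$ by Lemma 1.

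For $\omega\in\mathcal{MC}_2$, transport the monoidal structure of Step 2 along the natural isomorphism $u_{\omega\nu}:\otimes_\nu\to\otimes_\omega$. This makes $(\mathcal D,\otimes_\omega,\mathbf 1)$ monoidal. For any other $\theta\in\mathcal{MC}_2$, the isomorphism $u_{\theta\omega}=u_{\theta\nu}u_{\omega\nu}^{-1}$ makes the identity functor a monoidal equivalence between the two structures. This proves the theorem. ∎

## 5. The structure is the one given by universal formulas

We now recover the formulas of [1] for morphisms and constraints. Units and inverses in $G$ have played no role, so everything above also holds for discrete semigroups. In this section, "always" means for all representations of all Lie groupoids and discrete semigroups.

**Lemma 3.** *An element $\xi\in U_m$ whose value is always zero is zero.*

*Proof.* Fix $k$. Let $G$ be the additive semigroup of positive integers. Let $P$ be the quotient of the algebra $(\bigoplus_q\Omega_1^q,\circ,\partial)$ by the terms of order greater than $k$. Put $R_0=\partial$, and let $R_n(q_1,\dots,q_n)$ be left multiplication by the word
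$$a^{q_1-1}\,b\,a^{q_2-1}\,b\cdots b\,a^{q_n-1}.$$
Equation (2) holds because $\partial b=c-a$. The operator $R_w(1,\dots,1)$ sends the unit of $P$ to $w$. Hence $\xi_k(P,\dots,P)(1,\dots,1)$ sends $1^{\otimes m}$ to $\xi_k$. ∎

A *monomial* in a morphism $\phi:E\to F$ is an expression
$$R_v^F\circ(d_{n_1}\cdots d_{n_r}\phi_n)\circ R_w^E\qquad(n,r\ge0),$$
in which either outer factor may be absent. For $\omega,\theta\in\mathcal{MC}_m$, a *morphism formula* from $\omega$ to $\theta$ is a series $x=\sum_kx_k$ in a tuple of morphisms $\phi=(\phi^1,\dots,\phi^m):E\to F$ such that:

- $x_k$ is a linear combination of tensor products of $m$ monomials of order $k$, one in each of $\phi^1,\dots,\phi^m$;
- $x_0=\phi_0^1\otimes\dots\otimes\phi_0^m$;
- the value $x(\phi)$ is always a morphism $\otimes_\omega E\to\otimes_\theta F$.

The universal Maurer–Cartan morphisms of [1, §6.1] are series of this shape that satisfy the morphism equation formally, so they are morphism formulas. In [1], the tensor product of morphisms is $[x(\phi^1,\phi^2)]$, the comparison of two tensor products is $[x(1,1)]$, and the associator is $[x(1,1,1)]$, each for a suitable $x$.

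**Proposition 4.** *Morphism formulas from $\omega$ to $\theta$ exist, and each of them satisfies*
$$[x(\phi)]=u_{\theta\omega}\cdot\otimes_\omega[\phi].$$

*Proof.* For a strict tuple $f$, the identity $x(\phi f)=x(\phi)(f^1\otimes\dots\otimes f^m)$ holds term by term. So (4) gives $[x(\phi)]=[x(1)]\cdot\otimes_\omega[\phi]$. Now $x(1)$ is the value of an element of $U_m$ of degree $0$ with constant term $1$. That element is closed by Lemma 3, so $[x(1)]=u_{\theta\omega}$.

For existence, take one morphism $\phi:E\to F$ in the first variable and write $H$ for the remaining variables. Form the cone $K=F\oplus E[1]$, defined as in §3 by $Dj=0$ and $D\sigma=j\phi$. Consider
$$D(\sigma\otimes1)\in C(E\otimes_\omega H,\ K\otimes_\omega H).$$
Modulo $F$, the map $\sigma$ is closed. It therefore commutes modulo $F$, with Koszul signs, with every $R_n$ and hence with every $R_w$. Consequently $D(\sigma\otimes1)$ takes values in the subrepresentation $F\otimes_\omega H$. It has degree $0$ and is closed, so it is a morphism $E\otimes_\omega H\to F\otimes_\omega H$.

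This morphism is the $F\otimes H$ component of $R^{K\otimes_\omega H}(\sigma\otimes1)$. Each $R_n^K$ is a triangular matrix with diagonal entries $R_n^F,\pm R_n^E$ and corner entry $\pm\phi_n$. Multiplying these matrices gives an explicit formula: $\phi_0\otimes1$ plus the signed sum of all terms obtained from $\omega(E,H)$ by replacing one factor $R_n^E$ by $\phi_n$, and the factors $R^E$ to its left by $R^F$.

Do the same in each variable, and compose the $m$ results with a gauge from $\omega$ to $\theta$. The composite is a morphism formula. ∎

**Proposition 5.** *The associator of $(\mathcal D,\otimes_\omega,\mathbf 1)$ is the canonical isomorphism between the two bracketings. The unit constraints are the ordinary identifications of vector bundles.*

*Proof.* Values of universal elements are closed under $\circ$ and $d_n$, so each $R_w^{E\otimes_\omega F}$ is the value of an element of $U_2$. Both bracketings of $E\otimes F\otimes H$ are therefore given by elements of $U_3$. These lie in $\mathcal{MC}_3$ by Lemma 3.

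With $u=u_{\nu\omega}$, the transported associator is
$$\begin{aligned}(E\otimes_\omega F)\otimes_\omega H&\xrightarrow{\ u\ }(E\otimes_\omega F)\otimes_\nu H\xrightarrow{\ u\otimes_\nu1\ }E\otimes_\nu F\otimes_\nu H\\ &\xrightarrow{\ 1\otimes_\nu u^{-1}\ }E\otimes_\nu(F\otimes_\omega H)\xrightarrow{\ u^{-1}\ }E\otimes_\omega(F\otimes_\omega H).\end{aligned}$$
The outer arrows are gauges evaluated on tensor products. By Proposition 4, the inner arrows are obtained by substituting gauges into a morphism formula. So each arrow, and hence the composite, is represented by the value of an element of $U_3$ of degree $0$ with constant term $1$. The composite is always a morphism, so by Lemma 3 it comes from a gauge.

Since $R_w^{\mathbf 1}=\varepsilon(w)$, the unit constraints $u(E,\mathbf 1)$ and $u(\mathbf 1,E)$ come from elements of $U_1$ of degree $0$ with constant term $1$. A word of order $k\ge1$ has degree at least $k-(k-1)=1$. So the only such element is $1$. ∎

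By Propositions 4 and 5, the monoidal categories and equivalences of §4 coincide with those of [1], for every choice made there.

**Remark.** Average the iterated diagonal $I\to I^{\otimes m}$ over the symmetric group. The result is a chain map with $a\mapsto a^{\otimes m}$ and $c\mapsto c^{\otimes m}$. As in Step 2, its tensor powers send $\sum_k b^{k-1}$ to an element of $\mathcal{MC}_m$, which is symmetric by construction. Gauges are invertible by the geometric series. Together with Step 3, this recovers all of [1, Theorem 5.6]: symmetric formulas exist for every $m$, any two formulas are strongly gauge equivalent, and any two such equivalences are homotopic.
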